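# Convexity and the secrecy capacity of compound Gaussian MIMO wiretap channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schaefer and Loyka found the secrecy capacity of the compound Gaussian MIMO wiretap channel when the eavesdropper's uncertainty set has a maximum element. We find it for every set whose downward closure is convex, with no degradedness or symmetry assumption and with an uncertain legitimate channel. We show that this convexity is necessary and sufficient for the compound and worst-case capacities to agree for all known legitimate channels and all powers. For a rank-constrained eavesdropper of smaller rank than the legitimate channel, a case they left open, we obtain the capacity in non-degraded regimes that have no saddle point. For an arbitrary compact eavesdropper set and a known legitimate channel, we determine the capacity to within one bit per receive dimension.

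## 1. Model and previous results

Alice sends $X\in\mathbb C^N$. Bob receives $Y=HX+\xi$ and Eve receives $Z=GX+\xi'$, with standard complex Gaussian noises. Put $B=H^\dagger H$ and $W=G^\dagger G$. The matrices are fixed during transmission. Alice and Bob know only that $H\in\mathcal H$ and $W\in\mathcal E$, where both sets are nonempty and compact. Without loss of generality $G=W^{1/2}$.

The average input covariance $\frac1n\sum_t\mathbb E X_tX_t^\dagger$ must lie in
$$\mathcal R=\{R\succeq0:\ \operatorname{tr}(Q_kR)\le P_k\text{ for all }k\}.$$
There are finitely many constraints, with $Q_k\succeq0$, $\sum_kQ_k\succ0$ and $P_k>0$. The *total power* constraint is $\operatorname{tr}R\le P$.

Let $C$ be the compound secrecy capacity in nats: the maximal error probability and the leakage $I(M;Z^n)$ must tend to zero uniformly over the channels. Let $C_w$ be the infimum of the secrecy capacities of the individual pairs $(H,W)$. Define
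$$\ell(W,R)=\ln\det(I+WR),\qquad f(R;B,W)=\ell(B,R)-\ell(W,R),$$
$$L=\max_{R\in\mathcal R}\ \min_{H\in\mathcal H,\,W\in\mathcal E}f(R;H^\dagger H,W).\tag{1}$$

Schaefer and Loyka [1] proved $L\le C\le C_w$ under total power. They proved equality in the following cases, where $\|\cdot\|$ is the spectral norm.

- $H$ is known and $\mathcal E$ has a maximum element, for example $\mathcal E=\{0\preceq W\preceq\epsilon I\}$ (Theorem 4, Proposition 6).
- $\mathcal H=\{H:\|H-H_0\|\le\delta\}$ and $\mathcal E=\{0\preceq W\preceq\epsilon I\}$ (Theorem 6).
- In either spectral-norm model, Eve also satisfies $\operatorname{rank}W\le r$, and Bob's nominal channel has rank at most $r$ (Theorems 5 and 7).

They give no necessary condition for a saddle point, and no capacity result when Bob's rank exceeds $r$.

The capacity is also known for degraded families [2], for parallel channels [3], and for sets of constant white-input mutual information [4]. Saddle points of (1) have been studied under unitarily invariant constraints [5] and for spectral-norm balls around rank-one channels [6]. I claim no novelty for those two special cases. For a noiseless, time-varying eavesdropper with fewer antennas than Bob, He and Yener [7] found an achievable rate and the secure degrees of freedom.

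## 2. New results

Let $\mathcal E^\downarrow=\{W:0\preceq W\preceq W'\text{ for some }W'\in\mathcal E\}$.

**Theorem 1.** Suppose that $\mathcal E^\downarrow$ is convex, and that $\mathcal H$ is either

1. a matrix ball $\{H_0+A_1\Delta A_2:\|\Delta\|\le1\}$, with $H_0,A_1,A_2$ arbitrary, or
2. a convex set of row vectors.

Then $C=L=C_w$. Moreover, for every maximizer $R_\star$ in (1) there are $H_\star\in\mathcal H$ and $W_\star\in\mathcal E$ such that, for all admissible $R,H,W$,
$$f(R;H_\star^\dagger H_\star,W_\star)\le C\le f(R_\star;H^\dagger H,W).$$

If $\mathcal E$ has a maximum element, then $\mathcal E^\downarrow$ is an order interval and hence convex. So Theorem 1 contains the equality $C=L=C_w$ of [1, Theorems 4 and 6, Proposition 6]. It also covers the usual estimation-error model on both links.

**Corollary.** Let $G_0$ be any matrix with at least $N$ rows, and let $\mathcal K$ be a nonempty compact convex set of positive semidefinite matrices. Suppose $G=G_0+\Delta$ with $\Delta^\dagger\Delta\in\mathcal K$. Then $\mathcal E$ is convex, so Theorem 1 applies. This includes spectral and Frobenius balls around $G_0$.

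The hypothesis on $\mathcal E$ cannot be weakened.

**Theorem 2.** If $\mathcal E^\downarrow$ is not convex, there is a known legitimate channel for which $C<C_w$ at all sufficiently small total powers. Hence $C=C_w$ for all known legitimate channels and all powers if and only if $\mathcal E^\downarrow$ is convex.

The next two theorems do not assume convexity.

**Theorem 3.** Let $B$ be known and let $\mathcal E$ be any compact set.

(a) With $\overline C=\max_{R\in\mathcal R}\min_{W\in\mathcal E}f(R;B+W,W)$,
$$\overline C-\operatorname{rank}(B)\ln2\le C\le\overline C.$$

(b) Let $L_d$ be the value of (1) when $\mathcal E$ is replaced by $\{W\in\mathcal E:W\preceq B\}$, with $L_d=\infty$ if this set is empty. If (1) has a positive definite maximizer, then $C=L$ if and only if $L_d=L$.

Now take total power $P$, a known $B$, and
$$\mathcal E=\{W:0\preceq W\preceq\epsilon I,\ \operatorname{rank}W\le r\},\qquad \epsilon>0,\quad 1\le r<\operatorname{rank}B.$$
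Restricting the input space to the range of $B$ changes none of $C,L,C_w$. Indeed, Alice and Eve can each confine themselves to that subspace, and compressing to it preserves $\mathcal E$. So assume $B=\operatorname{diag}(g_1,\dots,g_N)$ with $g_1\ge\dots\ge g_N>0$. Let $p$ maximize
$$\Phi(p)=\sum_{i=1}^N\ln(1+g_ip_i)-\sum_{i=1}^r\ln(1+\epsilon p_i)$$
over $p_1\ge\dots\ge p_N\ge0$ with $\sum p_i\le P$. If $p_r>0$, let $(\lambda,\theta)$ be the unique solution of the linear system
$$\frac{g_i}{1+g_ip_i}-\frac{\epsilon\theta_i}{1+\epsilon p_i}=\lambda\ \ (p_i>0),\qquad\theta_i=0\ \ (p_i=0),\qquad\sum_i\theta_i=r.\tag{2}$$
Put $\Theta=\operatorname{diag}\theta$. All projections below are orthogonal.

**Theorem 4.** We have $L=\Phi(p)$.

(a) If $p_r>0$, then $C=\Phi(p)$ if and only if $\Theta$ is a convex combination of rank-$r$ projections $\Pi$ with $\epsilon\Pi\preceq B$. For $r=1$ this condition is $\epsilon\sum_i\theta_i/g_i\le1$.

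(b) If $p_r>0$, then $L=C_w$ if and only if $\theta\in\{0,1\}^N$.

(c) For $r=1$, we have $C=\Phi(p)$ at every power if and only if $\epsilon$ is at most the harmonic mean of $g_1,\dots,g_N$.

For example, take $g=(4,1)$, $\epsilon=3/2$, $r=1$ and $P\ge1$. This family is not degraded, since $\epsilon>g_2$. At $p=(t,t)$ with $t=P/2$, (2) gives $\lambda>0$ and
$$\theta_1-\theta_2=\frac{2+3t}{(1+4t)(1+t)}\in(0,1).$$
So $p$ satisfies the optimality conditions for $\Phi$, which is concave here. Theorem 4 gives
$$C=\ln\frac{(1+2P)(1+P/2)}{1+3P/4}<C_w.$$

## 3. Coding bounds

Lemmas 1 and 2 are standard in substance [1, 2]. We prove them in the forms needed here.

**Lemma 1.** If $V\succeq W$, then $f(\cdot\,;V,W)$ is concave. If $B$ is known and $(V_j,W_j)$ is any family with $W_j\in\mathcal E$, $V_j\succeq B$ and $V_j\succeq W_j$, then
$$C\le\max_{R\in\mathcal R}\inf_j f(R;V_j,W_j).$$

*Proof.* Consider one pair $(V,W)$. By adding $\eta I$ to $V$ and finally letting $\eta\to0$, we may assume $V\succ W$. Put $\tilde Y=V^{1/2}X+\xi$. Realize Eve's channel as $Z=T\tilde Y+\xi''$, where $T=W^{1/2}V^{-1/2}$ and $\xi''\sim\mathcal{CN}(0,I-TT^\dagger)$.

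For an input with second moment $R$, let $\Sigma(R)$ be the error matrix of the best linear estimate of $\tilde Y$ from $Z$. Then
$$I(X;\tilde Y|Z)\le\ln\det(\pi e\Sigma(R))-h(\tilde Y|X,Z)=f(R;V,W).$$
The equality holds because $h(\tilde Y|X,Z)$ is a constant and Gaussian inputs attain the bound. The matrix $\Sigma(R)$ is a Schur complement of an affine function of $R$, so it is matrix-concave. Hence $f$ is concave.

Take a sequence of reliable secure codes. Pass to a subsequence whose average covariances $R_n$ converge to some $R\in\mathcal R$. Since $V\succeq B$, Bob's output can be simulated from $\tilde Y$. Fano's inequality and secrecy give
$$(1-o(1))H(M)\le I(M;\tilde Y^n|Z^n)+o(n)\le\sum_tI(X_t;\tilde Y_t|Z_t)+o(n)\le nf(R_n;V,W)+o(n).$$
The same limit $R$ serves for every pair. ∎

**Lemma 2.** Let $U\in(\mathbb C^N)^m$ be the sum of a finitely valued vector and an independent centred Gaussian vector. Let $X^m=U+\zeta$, where $\zeta$ is independent, centred and Gaussian, possibly zero. If the average covariance satisfies all power constraints strictly, then
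$$mC\ge\inf_HI(U;Y^m)-\sup_WI(U;Z^m).$$

*Proof.* Call the two terms $a$ and $b$, and take $0<4\eta<a-b$. Draw $\lfloor e^{n(a-b-4\eta)}\rfloor$ bins, each containing $J=\lceil e^{n(b+2\eta)}\rceil$ independent words with law $P_U^{\otimes n}$. Alice sends a uniformly chosen word from the bin of her message, plus fresh copies of $\zeta$.

By Jensen's inequality, each information density is bounded in absolute value by a constant times $1+|U|^2+|\text{output}|^2$, uniformly over the channels. The densities are therefore uniformly subexponential. Their $n$-fold sums deviate from their means by $n\eta$ with probability at most $2e^{-cn}$, for some $c>0$.

Take $n^{-2}$-nets, of polynomial size, in $\mathcal H$ and in $\{W^{1/2}:W\in\mathcal E\}$. Bob looks for the unique word whose information density exceeds $n(a-\eta)$ at some net point. At each net point, his expected error probability is at most $2e^{-cn}+\operatorname{poly}(n)e^{-n\eta}$.

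For Eve we use the soft-covering bound [8, Section VII]. It says that the expected total variation distance between a bin's output law and the i.i.d. output law is at most
$$\Pr(\imath>\gamma)+\tfrac12\sqrt{e^\gamma/J},$$
where $\imath$ is the $n$-fold information density. With $\gamma=n(b+\eta)$ this is exponentially small.

Call a bin good if it meets the power constraints and its error probabilities and distances are at most $n^{-2}$ at all net points. By Markov's inequality, the union bound and the law of large numbers, each bin is good with probability tending to one. Fix a codebook with at least half its bins good, and discard the others.

Moving a channel matrix by $n^{-2}$ changes the output law of a good bin by $O(n^{-3})$ in relative entropy, hence by $O(n^{-3/2})$ in total variation. So the error probability vanishes uniformly. Also, the joint law of the message and Eve's output is uniformly within $O(n^{-3/2})$ of a product law. Coupling and Fano's inequality bound the leakage by $O(n^{-1/2})$. ∎

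For Gaussian inputs, strictness is removed by scaling and continuity. In particular $C\ge L$.

The next lemma uses the idea, from [3, 9], that structured codebooks can beat a single random codebook when there are several eavesdroppers.

**Lemma 3.** Let $B$ be known. For finitely many pairs $0\preceq K_j\preceq R_j\in\mathcal R$ and probability weights $\pi_j$,
$$C\ge\min_{W\in\mathcal E}\sum_j\pi_j\max\{f(R_j;B,W),\,f(K_j;B,W)\}.$$

*Proof.* By continuity, assume the weights are rational and each $R_j$ satisfies the power constraints strictly. For one pair $(K,R)$, put $\rho=\ell(B,R)-\ell(B,K)$. This is the mutual information of the channel
$$u\mapsto H(u+\zeta)+\xi,\qquad \zeta\sim\mathcal{CN}(0,K),$$
under the input $\mathcal{CN}(0,R-K)$. Random coding gives length-$m$ codes for this channel with rate $\rho+o(1)$, error probability $o(1)$ and average second moment $R-K+o(1)$.

Let $T$ be a uniformly chosen codeword and $X^m=T+\zeta^m$. Then
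$$I(X^m;Y^m)=I(T;Y^m)+I(X^m;Y^m|T)=m\,\ell(B,R)+o(m).$$
The Gaussian maximum-entropy bound and the same chain rule give, uniformly in $W$,
$$I(X^m;Z^m)\le m\min\{\ell(W,R),\ \rho+\ell(W,K)\}+o(m).$$
The difference per letter is therefore at least $\max\{f(R;B,W),f(K;B,W)\}-o(1)$. Concatenate independent blocks in the proportions $\pi_j$, and apply Lemma 2 with $U$ equal to the entire input. ∎

## 4. Proof of Theorem 1 and its corollary

The function $f$ is not concave in $R$, so the usual minimax theorems do not apply. We obtain a mixture of worst channels from first-order conditions, replace it by a single channel, and then enhance that channel to a degraded one.

### Step 1. First-order conditions

This step holds for all compact $\mathcal H$ and $\mathcal E$. Fix a maximizer $R_\star$ in (1), and put $S=R_\star^{1/2}$. Call $H$ *active* if it minimizes $\ell(H^\dagger H,R_\star)$, and $W$ *active* if it maximizes $\ell(W,R_\star)$. The gradient of $\ell(W,\cdot)$ at $R_\star$ is
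$$D(W)=W(I+R_\star W)^{-1}=W-WS(I+SWS)^{-1}SW.\tag{3}$$
It also satisfies
$$D(H^\dagger H)=H^\dagger(I+HR_\star H^\dagger)^{-1}H,\qquad SD(W)S=I-(I+SWS)^{-1}.\tag{4}$$

By Danskin's theorem, the directional derivative of $\min f$ from $R_\star$ toward $R$ is the minimum of $\operatorname{tr}E(R-R_\star)$ over the gradients $E$ of active pairs. It is nonpositive for every $R\in\mathcal R$. The bilinear minimax theorem then gives one $E$ in the convex hull of these gradients with $\operatorname{tr}E(R-R_\star)\le0$ on all of $\mathcal R$.

Apply Lagrange duality to this linear problem; Slater's condition holds. We obtain finitely many active pairs $(H_j,W_j)$, probability weights $\mu_j>0$, a matrix $\Lambda=\sum_k\lambda_kQ_k$ with $\lambda_k\ge0$, and $\Gamma\succeq0$, such that
$$\sum_j\mu_j\big[D(H_j^\dagger H_j)-D(W_j)\big]=\Lambda-\Gamma,\qquad\Gamma S=0,\qquad\operatorname{tr}\Lambda(R-R_\star)\le0\ \ (R\in\mathcal R).\tag{5}$$

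### Step 2. All active $H$ have the same product $HS$

For row vectors this follows from strict convexity of the squared norm.

For a matrix ball, let $H_1=H_0+A_1\Delta_1A_2$ and $H=H_0+A_1\Delta A_2$ be active. Put
$$J_1=H_1S,\qquad J=HS,\qquad\Omega=I+J_1^\dagger J_1,\qquad T=A_2S\Omega^{-1}J_1^\dagger A_1.$$
The differential of $\ln\det(I+J^\dagger J)$ at $\Delta_1$ is $2\operatorname{Re}\operatorname{tr}(T\,d\Delta)$. Hence $\Delta_1$ minimizes $\operatorname{Re}\operatorname{tr}(T\,\cdot)$ over the unit ball.

Write a reduced singular value decomposition $T=U_1\Sigma U_2^\dagger$, with $\Sigma\succ0$ (empty if $T=0$). The minimum is $-\operatorname{tr}\Sigma$. So the contraction $U_2^\dagger\Delta_1U_1$ has all diagonal entries $-1$, and therefore equals $-I$. It follows that
$$\frac{\det(I+J_1^\dagger J)}{\det\Omega}=\det\big(I+T(\Delta-\Delta_1)\big)=\det\big(I+\Sigma^{1/2}(I+U_2^\dagger\Delta U_1)\Sigma^{1/2}\big).$$
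The matrix added to $I$ on the right has positive semidefinite Hermitian part. Its eigenvalues thus have nonnegative real parts, and the determinant has modulus at least one.

By the Cauchy–Binet formula and the Cauchy–Schwarz inequality,
$$(\det\Omega)^2\le|\det(I+J_1^\dagger J)|^2\le\det\Omega\cdot\det(I+J^\dagger J)=(\det\Omega)^2.$$
Equality forces the vectors of maximal minors of $\binom{I}{J}$ and $\binom{I}{J_1}$ to be proportional. Both have top minor $1$, so they are equal. Every entry of $J$ is such a minor up to sign. Thus $J=J_1$.

### Step 3. Replacing the mixture by one channel

Put $\bar H=\sum_j\mu_jH_j\in\mathcal H$, $\bar B=\bar H^\dagger\bar H$ and $\bar W=\sum_j\mu_jW_j\in\mathcal E^\downarrow$. By Step 2, $H_jS=\bar HS$.

The $W_j$ maximize $\ln\det(I+SWS)$ over the convex set $\mathcal E^\downarrow$. Strict concavity of $\ln\det$ therefore gives $SW_jS=S\bar WS$. In particular $f(R_\star;\bar B,\bar W)=L$. By (3) and (4),
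$$\Gamma_1:=\sum_j\mu_jD(H_j^\dagger H_j)-D(\bar B)=\sum_j\mu_j(H_j-\bar H)^\dagger(I+\bar HR_\star\bar H^\dagger)^{-1}(H_j-\bar H),$$
$$\Gamma_2:=D(\bar W)-\sum_j\mu_jD(W_j)=\sum_j\mu_j(W_j-\bar W)S(I+S\bar WS)^{-1}S(W_j-\bar W).$$
Both matrices are positive semidefinite, and $\Gamma_1S=\Gamma_2S=0$.

### Step 4. Enhancement

This step adapts the channel enhancement argument of Liu and Shamai [10]. For a single known channel, sufficiency of the first-order conditions is also the subject of [11].

Put $V=\bar B+\Gamma+\Gamma_1+\Gamma_2$. Then $V\succeq\bar B$ and $VS=\bar BS$. By (3) and (5),
$$f(R_\star;V,\bar W)=L,\qquad D(V)=D(\bar B)+\Gamma+\Gamma_1+\Gamma_2=D(\bar W)+\Lambda.$$

For any $W\succeq0$, with $D=D(W)$, we have
$$x^\dagger Wx=\max_y\big\{(x+Sy)^\dagger D(x+Sy)-|y|^2\big\}.$$
Indeed, $I-SDS\succ0$ by (4), and completing the square yields the quadratic form of
$$D+DS(I-SDS)^{-1}SD=D(I-R_\star D)^{-1}=W.$$
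Consequently $D(V)\succeq D(\bar W)$ implies $V\succeq\bar W$.

By Lemma 1, $f(\cdot\,;V,\bar W)$ is concave. Its gradient at $R_\star$ is $\Lambda$, so by (5) its maximum over $\mathcal R$ is $L$. Lemma 1 now bounds the capacity of the pair $(\bar H,\bar W)$ by $L$.

Take $H_\star=\bar H$ and any $W_\star\in\mathcal E$ with $W_\star\succeq\bar W$. Strengthening Eve cannot increase capacity, so $L\le C\le C_w\le L$. Also
$$f(R;\bar B,W_\star)\le f(R;V,\bar W)\le L\qquad(R\in\mathcal R).$$
The other saddle inequality holds by the choice of $R_\star$. ∎

### Proof of the corollary

Since $\mathcal E$ is closed, midpoint convexity suffices. Given admissible $\Delta_1,\Delta_2$, let $\bar\Delta$ be their midpoint and put $\Sigma=\frac14(\Delta_1-\Delta_2)^\dagger(\Delta_1-\Delta_2)$. We seek $\Delta=\bar\Delta+E$ with
$$G_0^\dagger E+E^\dagger G_0=0,\qquad\Delta^\dagger\Delta=\bar\Delta^\dagger\bar\Delta+\Sigma.\tag{6}$$
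The last expression equals $\frac12(\Delta_1^\dagger\Delta_1+\Delta_2^\dagger\Delta_2)\in\mathcal K$. So such a $\Delta$ is admissible, and the Gram matrix of $G_0+\Delta$ is the required midpoint.

Suppose first that $G_0$ has full column rank and $\Sigma\succ0$. Put $F=iG_0(G_0^\dagger G_0)^{-1}$ and $E=F\Psi$ with $\Psi$ Hermitian. The first equation in (6) then holds, and the second becomes
$$\Psi F^\dagger F\Psi+\bar\Delta^\dagger F\Psi+\Psi F^\dagger\bar\Delta=\Sigma.$$
This is a continuous algebraic Riccati equation with $F^\dagger F\succ0$ and $\Sigma\succ0$. Every such equation has a Hermitian solution [12, Chapter 9].

In general, perturb $G_0$ and $\Sigma$ in (6). The second equation keeps the solutions bounded, so a subsequence converges to a solution. ∎

## 5. Proof of Theorem 2

The set $\mathcal E^\downarrow$ is closed and not convex, so two of its points have their midpoint outside it. Increasing these points gives $W',W''\in\mathcal E$ with $\bar W=(W'+W'')/2\notin\mathcal E^\downarrow$. By compactness,
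$$\gamma=\min_{W\in\mathcal E}\lambda_{\max}(\bar W-W)>0.$$

Choose $B=\bar W+tI$ with $t\ge\max_{W\in\mathcal E}\|W\|$. Uniformly for $\operatorname{tr}R\le P$ and $W\in\mathcal E$,
$$f(R;B,W)=\operatorname{tr}(B-W)R+O(P^2).$$
Apply Lemma 1 to $(B,W')$ and $(B,W'')$, and bound the minimum by the average. This gives $C\le tP+O(P^2)$.

For each single $W$, beamforming along a top eigenvector of $\bar W-W$ achieves at least $(t+\gamma)P-O(P^2)$. So $C<C_w$ for small $P$. Together with Theorem 1, this proves the equivalence. ∎

## 6. Proof of Theorem 3

**(a)** The upper bound is Lemma 1 with $V=B+W$.

For the lower bound we use artificial noise, as in [7]. Given $R\in\mathcal R$, put $S=R^{1/2}$ and $K=S(I+SBS)^{-1}S\preceq R$. Lemma 2, with $U\sim\mathcal{CN}(0,R-K)$ and $\zeta\sim\mathcal{CN}(0,K)$, gives
$$C\ge\min_W\,[f(R;B,W)-f(K;B,W)].$$
Multiplying determinants gives $\ell(B,R)+\ell(W,K)=\ell(B+W,R)$. So the bracket equals $f(R;B+W,W)-\ell(B,K)$. Finally,
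$$\ell(B,K)=\ln\det\big(I+SBS(I+SBS)^{-1}\big)\le\operatorname{rank}(B)\ln2.$$

**(b)** We first prove a necessary condition that does not require a nonsingular maximizer.

**Lemma 4.** Let $B$ be known, let $R_\star=S^2$ maximize (1) with $S\succeq0$, and suppose $C=L$. Then there is a probability measure $\mu$ on $\mathcal E$ such that:

- every $W$ in its support is active and satisfies $SWS\preceq SBS$;
- $R_\star$ maximizes $\int f(R;B,W)\,d\mu(W)$ over $\mathcal R$, with value $L$.

*Proof.* For $0\preceq K\preceq R\in\mathcal R$, put $\phi_{R,K}(W)=\max\{f(R;B,W),f(K;B,W)\}$. By Lemma 3, the convex hull of these functions is disjoint from the open convex set of continuous functions on $\mathcal E$ whose minimum exceeds $L$.

The Hahn–Banach and Riesz theorems give a nonzero separating measure. It is positive, because the latter set is stable under adding nonnegative functions. After normalization,
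$$\int\phi_{R,K}\,d\mu\le L\quad\text{for all }R,K.$$

We have $f(R_\star;B,W)\ge L$ for every $W$. By continuity, each $W$ in the support therefore satisfies
$$f(K;B,W)\le f(R_\star;B,W)=L\qquad(0\preceq K\preceq R_\star).$$
Take $K=S(I-suu^\dagger)S$ and differentiate at $s=0^+$. This gives $S(D(B)-D(W))S\succeq0$, which by (4) means $SBS\succeq SWS$. Taking $K=R$ in the integral inequality gives the second assertion. ∎

If $C=L$ and $S$ is invertible, then $\mu$ is supported on $\{W\preceq B\}$. Hence $L_d\le L$, and the reverse inequality is trivial. Conversely, Lemma 1 gives $L\le C\le L_d$. ∎

## 7. Proof of Theorem 4

**The value of $L$.** Let $R$ have eigenvalues $q_1\ge\dots\ge q_N$. Every $W\in\mathcal E$ satisfies $W\preceq\epsilon\Pi$ for some rank-$r$ projection $\Pi$. Cauchy interlacing gives
$$\max_{W\in\mathcal E}\ell(W,R)=\sum_{i\le r}\ln(1+\epsilon q_i).$$
Also $\ell(B,R)\le\sum_i\ln(1+g_iq_i)$, by the singular value inequality for products [13, Theorem 3.3.14]. Equality holds for $R=\operatorname{diag}q$. Thus $L=\Phi(p)$, and we may take $R_\star=\operatorname{diag}p$.

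**The active states.** Assume $p_r>0$. Equality in the interlacing bound forces $W=\epsilon\Pi$ and $\operatorname{tr}(\Pi R_\star)=p_1+\dots+p_r$. The trace condition is equivalent to
$$\Pi_{ii}=1\text{ if }p_i>p_r,\qquad\Pi_{ii}=0\text{ if }p_i<p_r.\tag{7}$$
Such a projection commutes with $R_\star$ and vanishes on $\ker R_\star$. So the active states are exactly the $\epsilon\Pi$ satisfying (7), and for them
$$D(\epsilon\Pi)=\epsilon(I+\epsilon R_\star)^{-1}\Pi.$$

Call a probability measure $\mu$ on active states *stationary* if $R_\star$ satisfies the first-order conditions for maximizing $\int f\,d\mu$. Let $\bar\Pi$ be the mean of $\Pi$ under $\mu$. We claim that
$$\mu\text{ is stationary}\iff\bar\Pi=\Theta.\tag{8}$$

Stationarity gives, for some $\lambda\ge0$,
$$\big[D(B)-\epsilon(I+\epsilon R_\star)^{-1}\bar\Pi-\lambda I\big]R_\star=0.$$
Also $\bar\Pi$ has trace $r$ and vanishes on $\ker R_\star$. So it is diagonal and its diagonal solves (2). Conversely, a stationary measure exists by (5), and the gradient depends on $\mu$ only through $\bar\Pi$. This proves (8).

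The same argument shows that $\lambda\ge0$ in (2) and that $\Theta$ satisfies (7). Hence any mixture of rank-$r$ projections with mean $\Theta$ uses only projections satisfying (7).

**(a)** Suppose $\Theta=\sum_j\mu_j\Pi_j$ with $\epsilon\Pi_j\preceq B$. The function $\sum_j\mu_jf(\cdot\,;B,\epsilon\Pi_j)$ is concave by Lemma 1. By (8), it attains its maximum $L$ at $R_\star$. Lemma 1 gives $C\le L$.

Conversely, suppose $C=L$. The measure in Lemma 4 is stationary, so its mean projection is $\Theta$. On its support, $S(B-\epsilon\Pi)S\succeq0$. Since $B$ is diagonal and $\Pi$ vanishes on $\ker S$, this implies $\epsilon\Pi\preceq B$. Carathéodory's theorem gives a finite mixture.

For $r=1$, write $\Pi=vv^\dagger$. Then $\epsilon\Pi\preceq B$ is equivalent to $\epsilon\sum_i|v_i|^2/g_i\le1$. Averaging shows that $\epsilon\sum_i\theta_i/g_i\le1$ is necessary. The vectors $v=(\pm\sqrt{\theta_i})_i$, with independent uniform signs, show that it is sufficient.

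**(b)** Suppose $\theta\in\{0,1\}^N$. Since $\lambda\ge0$, (2) gives $g_i\ge\epsilon$ whenever $\theta_i=1$. The argument in (a) then applies to the single state $\epsilon\Theta$, and gives $C_w=L$.

Conversely, $C_w\ge\min_W\max_Rf$ by Lemma 2. If $C_w=L$, some $W$ satisfies
$$\max_Rf(R;B,W)\le L\le f(R_\star;B,W).$$
This $W$ is active and its point mass is stationary. By (8), $\Theta$ is a projection.

**(c)** Let $r=1$. Whenever $p_1>0$, (2) and (7) give $\theta_1\ge\dots\ge\theta_N\ge0$.

Suppose $\epsilon$ is at most the harmonic mean. Since $N\ge2$, we have $\epsilon<\sum_ig_i$. Small equal powers then give $\Phi>0$, so $p_1>0$. Chebyshev's sum inequality gives
$$\epsilon\sum_i\frac{\theta_i}{g_i}\le\frac\epsilon N\sum_i\frac1{g_i}\le1,$$
and (a) applies.

For the converse, let $P\to\infty$. Comparison with equal powers gives
$$(N-1)\ln P-O(1)\le\Phi(p)\le(N-2)\ln P+\ln(1+g_Np_N)+O(1).$$
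Thus $p_N\to\infty$. By (2),
$$\theta_i=\frac{p_i+1/\epsilon}{p_i+1/g_i}-\lambda(p_i+1/\epsilon).$$
Since $\lambda\ge0$ and $p_1\ge p_i$, we get $0\le\theta_1-\theta_i\le o(1)$. Hence $\theta_i\to1/N$. If $\epsilon$ exceeds the harmonic mean, the condition in (a) fails for all large $P$, and then $C>L$. ∎

**Remark (uncertain legitimate channel).** The capacity formula in Theorem 4(a) extends to $\mathcal H=\{H:\|H-H_0\|\le\delta\}$. Use the nonzero values of $g_i=(\sigma_i(H_0)-\delta)_+^2$, and suppose the condition in (a) holds for them. The ball contains a channel with these gains, which gives the converse. For achievability, work in the right singular basis of $H_0$, as in [1]. Every $x$ in the span of the first $i$ basis vectors satisfies $|HSx|^2\ge g_ip_i|x|^2$. The Courant–Fischer theorem then gives $\ell(H^\dagger H,R_\star)\ge\sum_i\ln(1+g_ip_i)$ throughout the ball.

## 8. What remains open

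These results do not give the exact capacity for every non-convex set. When the criterion in Theorem 3(b) or 4(a) fails, we prove that $C>L$, but we locate $C$ only within the gap of Theorem 3(a). The criterion in Theorem 4(a) also leaves out the case $p_r=0$.
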